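\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mdef}[1]{\textsl{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vun}{\mathbf{1}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[The critical temperature of self-validating rankings]{The largest critical temperature of self-validating web rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{PageRank, nonlinear Markov chain, invariant measure, power method, effective resistance}
\subjclass[2020]{15B51, 47H10, 60J10, 68P20}

\begin{document}

\begin{abstract}
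The $T$-PageRank of Akian, Gaubert and Ninove is a ranking of $n$ pages that reproduces itself when surfers favor well ranked pages. The strength of this preference is set by an energy function $E$ and a temperature $T$. The $T$-PageRank was known to be unique for $T\ge n\Lip(E)$.

We prove that the exact threshold, over all strongly connected weighted graphs on $n$ nodes, is $\frac{n+2}{4}\Lip(E)$. From this temperature on, updating the ranking is a contraction, and below it uniqueness can fail. We then show that the nonlinear power method converges on every such graph that is aperiodic as soon as $T\ge24\,n\Lip(E)$, however slowly the graph mixes. The order $n$ is optimal, and the method can diverge at temperatures close to $\frac n3\Lip(E)$, where the ranking is unique. Finally, uniqueness is lost at small temperatures if and only if the graph has two chordless cycles.

The proofs rest on a level set inequality for the Poisson equation, applied to one surfer and to a pair of independent surfers.
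\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Motivation}
PageRank~\cite{BP98} scores a page by the fraction of time that a random surfer spends on it. Once the scores are published, surfers can use them to choose which link to follow, and this changes the scores. Akian, Gaubert and Ninove~\cite{AGN06,AGN07} introduced a model of this feedback. They showed that a weak feedback leaves a single consistent ranking, while a strong one can sustain several. In this paper we determine how weak the feedback must be for the ranking to be unique on every graph of a given size.

\smallskip
\paragraph{The $T$-PageRank}
Let $n\ge2$, and let $C$ be an irreducible nonnegative $n\times n$ matrix, whose entries are the weights of the hyperlinks. Fix a Lipschitz function $E\colon[0,1]\to\R$, the \mdef{energy}, and a \mdef{temperature} $T>0$. A ranking is a stochastic row vector $\vec x$, and a surfer who relies on $\vec x$ has the transition matrix
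\[
  M_T(\vec x)_{ij}=\frac{C_{ij}\,e^{E(\vec x_j)/T}}{\sum_kC_{ik}\,e^{E(\vec x_k)/T}}\enspace.
\]
Write $\vec u_T(\vec x)$ for the invariant measure of $M_T(\vec x)$. A \mdef{$T$-PageRank} is a fixed point of $\vec u_T$. One can look for it by recomputing the invariant measure at each step,
\begin{equation}\label{eq:iter-u}
  \vec x(s+1)=\vec u_T(\vec x(s))\enspace,
\end{equation}
or by the cheaper \mdef{nonlinear power method}
\begin{equation}\label{eq:iter-f}
  \vec x(s+1)=\vec f_T(\vec x(s))\enspace,\qquad \vec f_T(\vec x)=\vec xM_T(\vec x)\enspace.
\end{equation}
The main theorem of~\cite{AGN07} states that the $T$-PageRank is unique, and attracts the iterates~\eqref{eq:iter-u}, when $T\ge n\Lip(E)$. It adds that, for primitive $C$, the iterates~\eqref{eq:iter-f} converge above some temperature, which is not explicit and depends on $C$.

\smallskip
\paragraph{Main results}
We first replace $n$ by the optimal constant.

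\begin{theorem}\label{thm:intro-u}
If $T\ge\frac{n+2}{4}\Lip(E)$, then $\vec u_T$ is a strict contraction for the $\ell^1$ norm. In particular, the $T$-PageRank is unique and is the limit of~\eqref{eq:iter-u} from any initial ranking.

Conversely, for $E(x)=x$, every $n\ge2$ and every $T<\frac{n+2}{4}$, some positive $n\times n$ matrix $C$ has at least two $T$-PageRanks.
\end{theorem}

The case $n=2$ is due to Akian, Gaubert and Ninove (see~\cite{AGN06} and~\cite[Section~5]{AGN07}). Our proof also shows that $T\ge\frac{\Delta+1}{2}\Lip(E)$ is enough, whatever the size of the graph, if all in-degrees are at most $\Delta$. The extremal matrices are weighted, as the general theorems of~\cite{AGN07} allow, but a temperature of order $n$ is needed even for $0$--$1$ matrices (Proposition~\ref{prop:zero-one}).

One might expect the same threshold for the power method. It is in fact strictly larger for large $n$, but it is still of order $n$, uniformly in $C$.

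\begin{theorem}\label{thm:intro-f}
If $C$ is primitive and $T\ge24\,n\Lip(E)$, then the iterates~\eqref{eq:iter-f} tend to the $T$-PageRank from any initial ranking.

On the other hand, let $E(x)=x$, $n\ge29$ and $\frac{n+2}{4}\le T<\frac{2n-11}{6}$. Then, for some primitive $n\times n$ matrix $C$, the iterates~\eqref{eq:iter-f} diverge for almost every initial ranking.
\end{theorem}

For small $T$, it is shown in~\cite{AGN07} that two loops in the graph of $C$ force several $T$-PageRanks. We turn this into a characterization. A directed cycle is \mdef{chordless} if the graph has no other arc with both ends on the cycle. Loops count as arcs, and as cycles of length one.

\begin{theorem}\label{thm:intro-small}
Let $E$ be strictly increasing. If the graph of $C$ has at least two chordless cycles, there are several $T$-PageRanks for all small $T$. Otherwise, the $T$-PageRank is unique for all small $T$.
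\end{theorem}

Theorem~\ref{thm:intro-u} combines Theorem~\ref{thm:u} and Proposition~\ref{prop:sharp}. Theorem~\ref{thm:intro-f} combines Theorem~\ref{thm:f} and Proposition~\ref{prop:unstable}. Theorem~\ref{thm:intro-small} is contained in Theorem~\ref{thm:small}.

\smallskip
\paragraph{Method}
We express the derivative of the invariant measure through a solution of the Poisson equation, and attach to each page a tent-shaped function of a real parameter. The height of the tent bounds the influence of the page, and the sum of all the tents is bounded pointwise. When one score rises and another falls, a page may respond to both changes, but it then has a wide tent. There is little room for wide tents, and this is why we obtain $n+2$ where $2n$ could be expected. For the power method, we apply the same inequality to two independent surfers and sum over pairs of pages with Foster's identity. A truncation makes the estimate effective far from the fixed point.

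\smallskip
\paragraph{Related work}
The bound $n\Lip(E)$ was obtained in~\cite{AGN07} from the Matrix Tree Theorem and nonlinear Perron--Frobenius theory. We know of no later improvement. Sensitivity bounds for invariant measures that involve only a number of states were given by O'Cinneide~\cite{OC93} and by Owen and Horowitz~\cite{OH21}. The tree counting argument of~\cite{OH21} treats one parameter at a time, and here it would lead to the threshold $\frac n2\Lip(E)$. The path with returns in our extremal examples resembles the kinetic proofreading schemes that saturate their bound. Wang~\cite{Wang26} found a sharp uniqueness threshold for softmax maps with affine payoffs. These include $\vec u_T$ when $E$ is linear and the rows of $C$ are equal.

Convergence criteria for nonlinear Markov chains such as~\eqref{eq:iter-f} usually compare the nonlinearity with an ergodicity coefficient; see Butkovsky~\cite{But14}, Hsu~\cite{Hsu26}, and the criterion for positive matrices in~\cite{AGN07}. Such coefficients degenerate for nearly reducible or nearly periodic matrices, and so give no threshold in terms of $n$ alone.

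Several of our tools are borrowed. Testing a Markov operator on the functions $(\,\cdot-\ell)^+$ is in the spirit of Lov\'asz and Simonovits~\cite{LS90}. Braverman, Rao, Raz and Yehudayoff~\cite{BRRY14} used pairwise differences to bound the accumulated error in a regular branching program independently of its length. Our truncation is a variant of the filling scheme of Chacon and Ornstein~\cite{CO60}. Equilibria carried by small subgraphs, as in Theorem~\ref{thm:intro-small}, are familiar for vertex-reinforced random walks~\cite{BT11}.

\smallskip
\paragraph{Outline of the paper}
Section~\ref{sec:prelim} fixes the notation and recalls two classical theorems. Section~\ref{sec:main} contains the convergence theorems and the analysis of small temperatures. The examples showing that the thresholds cannot be lowered are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

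Let $\Sigma$ be the simplex of stochastic row vectors of length $n$. Functions on the set of nodes are column vectors, $\vun_A$ is the indicator function of a set $A$, and $\vun_a=\vun_{\set a}$. For a row vector $\pi$ we put $\pi(A)=\pi\vun_A$. Positive parts $x^+=\max\set{x,0}$ and minima of functions are taken entrywise. The graph of $C$ has an arc $(i,j)$ when $C_{ij}>0$.

Let $P$ be an irreducible stochastic matrix with invariant measure $\pi$. We associate with it
\[
  \Gamma=\diag(\pi)-P^\top\diag(\pi)P\enspace,\qquad c_{ab}=\sum_i\pi_iP_{ia}P_{ib}\quad(a\ne b)\enspace.
\]
The matrix $\Gamma$ is symmetric with zero row sums, so $\Gamma=\sum_{a<b}c_{ab}(\vun_a-\vun_b)(\vun_a-\vun_b)^\top$. For a function $F$, let
\begin{align*}
  Q(F)&=F^\top\Gamma F=\norm{F}_{L^2(\pi)}^2-\norm{PF}_{L^2(\pi)}^2
  =\sum_{i,j}\pi_iP_{ij}\big(F(j)-PF(i)\big)^2\enspace,\\
  \sigma(F)&=\pi(F-PF)^+=\pi(PF-F)^+\enspace.
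\end{align*}
The two expressions for $\sigma(F)$ agree because $\pi P=\pi$, and $\sigma(F)>0$ unless $F$ is constant.

For $c_{ab}>0$, the \mdef{effective resistance} is $R_{ab}=(\vun_a-\vun_b)^\top\Gamma^\dagger(\vun_a-\vun_b)$, where $\Gamma^\dagger$ is the pseudoinverse of $\Gamma$. Since $\vun_a-\vun_b$ is then orthogonal to the kernel of $\Gamma$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:resistance}
  (F(a)-F(b))^2\le R_{ab}\,Q(F)\enspace.
\end{equation}
Expanding $\tr(\Gamma^\dagger\Gamma)$, which is the rank of $\Gamma$, yields Foster's identity~\cite{Fos49}. We use it in the following form.

\begin{theorem}[Foster]\label{thm:Foster}
We have $\sum c_{ab}R_{ab}\le n-1$, where the sum is over the pairs $a<b$ with $c_{ab}>0$.
\end{theorem}

For one example we also need part of the center-stable manifold theorem; see~\cite[Theorem~III.7]{Shu87}.

\begin{theorem}[Center-stable manifold]\label{thm:cs}
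Let $p$ be a fixed point of a smooth map $\Phi\colon\R^d\to\R^d$. Suppose that $\Phi'(p)$ is invertible and has an eigenvalue of modulus greater than $1$. Then $p$ has a neighborhood $U$ such that the points whose forward orbit stays in $U$ lie in a $C^1$ disc of dimension less than $d$.
\end{theorem}

\section{Uniqueness and approximation of the $T$-PageRank}\label{sec:main}

\subsection{Hypotheses}

Throughout, $C$ is irreducible, $E$ is Lipschitz, and
\[
  \beta=\Lip(E)/T\enspace.
\]
Monotonicity of $E$ is needed only in Section~\ref{sec:small}. The weights $g_T$ of~\cite{AGN07} are covered by Theorems~\ref{thm:u} and~\ref{thm:f}: take $E=T\ln g_T$, so that $\beta=\max g_T'/g_T$.

For a row vector $\theta\in\R^n$, let
\[
  P^\theta_{ij}=\frac{C_{ij}e^{\theta_j}}{\sum_kC_{ik}e^{\theta_k}}\enspace,
\]
and let $\pi^\theta$ be the invariant measure of $P^\theta$. It is positive, smooth in $\theta$, and continuous in $(C,\theta)$. We have $\vec u_T(\vec x)=\pi^\theta$ for $\theta_j=E(\vec x_j)/T$. Hence $\vec u_T$ has a fixed point, by Brouwer's theorem. The maps $\vec u_T$ and $\vec f_T$ have the same fixed points.

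\subsection{Preliminary results}

In this subsection $P$ is any irreducible stochastic matrix, and $F$ is any function. The \mdef{tent} of the node $i$ is the function of $\ell\in\R$ given by
\[
  \phi_i(\ell)=\pi_i\Big(\sum_jP_{ij}(F(j)-\ell)^+-(PF(i)-\ell)^+\Big)\enspace.
\]

\begin{lemma}\label{lem:tents}
We have
\begin{equation}\label{eq:tent}
  \phi_i(\ell)=
  \begin{cases}
    \pi_i\sum_jP_{ij}(F(j)-\ell)^+&\text{if }\ell\ge PF(i),\\
    \pi_i\sum_jP_{ij}(\ell-F(j))^+&\text{if }\ell\le PF(i).
  \end{cases}
\end{equation}
In particular $\phi_i\ge0$. Moreover, $\sum_i\phi_i(\ell)\le\sigma(F)$ for every $\ell$.
\end{lemma}
\begin{proof}
The first case of~\eqref{eq:tent} is the definition, and the second follows from $x^+-x=(-x)^+$. Since $\pi P=\pi$,
\[
  \sum_i\phi_i(\ell)=\pi\big((F-\ell)^+-(PF-\ell)^+\big)\le\pi(F-PF)^+\enspace.\qedhere
\]
\end{proof}

The next lemma is the source of the constant $n+2$.

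\begin{lemma}\label{lem:two}
Let $a\ne b$, and suppose that at most $\nu$ nodes $i$ satisfy $P_{ia}+P_{ib}>0$. If $F$ is not constant, then
\[
  \abs{\Gamma F(a)}+\abs{\Gamma F(b)}<(\nu+2)\,\sigma(F)\enspace.
\]
\end{lemma}
\begin{proof}
We may assume that $F(a)\ge F(b)$. Put
\[
  p_i=\pi_iP_{ia}\abs{F(a)-PF(i)}\enspace,\qquad q_i=\pi_iP_{ib}\abs{F(b)-PF(i)}\enspace.
\]
Since $\Gamma F(a)=\sum_i\pi_iP_{ia}(F(a)-PF(i))$, and likewise for $b$, it suffices to bound $\sum_i(p_i+q_i)$. This sum has at most $\nu$ nonzero terms.

Let $W=\set{i\colon F(b)<PF(i)<F(a)}$. At $\ell=PF(i)$ both formulas in~\eqref{eq:tent} apply, and $\phi_i(PF(i))\le\sigma(F)$. If $i\notin W$, then $p_i$ and $q_i$ are two terms of the same formula, so $p_i+q_i\le\sigma(F)$. If $i\in W$, we still have $\max\set{p_i,q_i}\le\sigma(F)$. Therefore
\[
  \sum_i(p_i+q_i)\le\nu\,\sigma(F)+\sum_{i\in W}\min\set{p_i,q_i}\enspace.
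\]

Now let $\ell=(F(a)+F(b))/2$, and let $i\in W$ satisfy $\min\set{p_i,q_i}>0$. If $PF(i)\le\ell$, then
\[
  p_i<\pi_iP_{ia}(F(a)-F(b))=2\pi_iP_{ia}(F(a)-\ell)\le2\phi_i(\ell)\enspace.
\]
If $PF(i)\ge\ell$, we get $q_i<2\phi_i(\ell)$ in the same way. The level $\ell$ does not depend on $i$, so Lemma~\ref{lem:tents} gives $\sum_{i\in W}\min\set{p_i,q_i}<2\sigma(F)$. This also holds when all the terms vanish, because $\sigma(F)>0$.
\end{proof}

Integrating the tents gives a bound on $Q$.

\begin{lemma}\label{lem:clip}
Let $I$ be a closed interval of length $d$, and let $\tilde F(j)$ be the point of $I$ nearest to $F(j)$. Then $Q(\tilde F)\le2d\,\sigma(F)$.
\end{lemma}
\begin{proof}
Let $m_i$ be the point of $I$ nearest to $PF(i)$. A level $\ell$ strictly between $m_i$ and $\tilde F(j)$ belongs to $I$, lies between $PF(i)$ and $F(j)$, and satisfies $\abs{F(j)-\ell}\ge\abs{\tilde F(j)-\ell}$. Integrating the $j$th term of~\eqref{eq:tent} over these levels, we obtain
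\[
  \int_I\phi_i(\ell)\,d\ell\ge\frac{\pi_i}2\sum_jP_{ij}\big(\tilde F(j)-m_i\big)^2
  \ge\frac{\pi_i}2\sum_jP_{ij}\big(\tilde F(j)-P\tilde F(i)\big)^2\enspace.
\]
Sum over $i$ and apply Lemma~\ref{lem:tents}.
\end{proof}

\subsection{Contraction of $\vec u_T$}

Let $\nu(C)$ be the maximum, over $a\ne b$, of the number of nodes with an arc to $a$ or to $b$. It is at most $n$, and at most twice the largest in-degree.

\begin{theorem}\label{thm:u}
If $(\nu(C)+2)\beta\le4$, there is $q<1$ such that
\[
  \norm{\vec u_T(\vec x)-\vec u_T(\vec y)}_1\le q\,\norm{\vec x-\vec y}_1\qquad\text{for all }\vec x,\vec y\in\Sigma\enspace.
\]
Hence $\vec u_T$ has exactly one fixed point, which attracts every orbit.
\end{theorem}
\begin{proof}
Fix $\theta$ and a nonempty proper subset $A$ of the nodes. Write $P=P^\theta$ and $\pi=\pi^\theta$, and let $F$ solve the Poisson equation $(I-P)F=\vun_A-\pi(A)$. Then $\sigma(F)=\pi(A)(1-\pi(A))$.

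In a direction $\dot\theta$ we have $\dot P_{ij}=P_{ij}(\dot\theta_j-\sum_kP_{ik}\dot\theta_k)$, so that $\dot\pi(I-P)=\pi\dot P=\dot\theta\,\Gamma$. The entries of $\dot\pi$ sum to zero, so multiplying by $F$ gives $\dot\pi(A)=\dot\theta\,\Gamma F$. Thus $\partial\pi^\theta(A)/\partial\theta_a=\Gamma F(a)$, and Lemma~\ref{lem:two} shows that
\begin{equation}\label{eq:D}
  D(\theta,A):=\max_{a\ne b}\bigg(\Big|\frac{\partial\pi^\theta(A)}{\partial\theta_a}\Big|+\Big|\frac{\partial\pi^\theta(A)}{\partial\theta_b}\Big|\bigg)
  <(\nu(C)+2)\,\pi^\theta(A)\big(1-\pi^\theta(A)\big)\enspace.
\end{equation}

Let $\vec x,\vec y\in\Sigma$, and let $\Theta$ be the segment joining the vectors $(E(\vec x_j)/T)_j$ and $(E(\vec y_j)/T)_j$. The $j$th coordinates of its endpoints differ by at most $\beta\abs{\vec x_j-\vec y_j}$. Moreover $\abs{\vec x_j-\vec y_j}\le\frac12\norm{\vec x-\vec y}_1$, because $\vec x-\vec y$ has zero sum. Hence, for any nonnegative numbers $d_j$, the sum $\sum_j\abs{\vec x_j-\vec y_j}d_j$ is at most $\frac12\norm{\vec x-\vec y}_1$ times the sum of the two largest $d_j$. Integrating along $\Theta$, we find
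\begin{equation}\label{eq:increment}
  \abs{\vec u_T(\vec x)(A)-\vec u_T(\vec y)(A)}\le\frac\beta2\,\norm{\vec x-\vec y}_1\max_{\theta\in\Theta}D(\theta,A)\enspace.
\end{equation}

All these segments lie in one compact cube. By continuity and~\eqref{eq:D}, the maximum $D_*$ of $D$ over this cube and over all $A$ satisfies $D_*<(\nu(C)+2)/4$. The $\ell^1$ distance between two stochastic vectors is twice their largest difference on a set. So the theorem holds with $q=\beta D_*<1$.
\end{proof}

\subsection{Convergence of $\vec f_T$}

We shall estimate a coordinate of $\vec x(s)$ by running a test function backwards in time. At each step we cut off a bottom layer of the function, so that what remains is supported on a set of small measure.

Let $P$ be a primitive stochastic matrix, let $r$ be a node, and let $0<\alpha\le1$. Start from $H_0=\vun_r/\pi_r$. Given $H_t\ge0$, let $\lambda_t$ be the largest $\lambda$ such that $\pi(\set{H_t\ge\lambda})\ge\alpha$, and set
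\begin{equation}\label{eq:scheme}
  K_t=\min\set{H_t,\lambda_t}\enspace,\qquad G_t=(H_t-\lambda_t)^+\enspace,\qquad H_{t+1}=PG_t\enspace.
\end{equation}
Thus $H_t=K_t+G_t$, $\lambda_t\ge0$, and $\pi(\set{G_t>0})<\alpha$.

\begin{lemma}\label{lem:scheme}
The functions $H_t$ tend to zero geometrically, $\sum_t\pi K_t=1$, and the number $\zeta=\alpha\sum_t\lambda_t$ lies in $[0,1]$. Moreover, whenever $c_{ab}>0$,
\[
  \sum_{t\ge0}\abs{G_t(a)-G_t(b)}\le R_{ab}\Big(2+\frac{4\alpha(2-\zeta)}{\pi_a+\pi_b}\Big)\enspace.
\]
\end{lemma}
\begin{proof}
Let $P_2=P\otimes P$ be the transition matrix of two independent surfers. It is irreducible since $P$ is primitive, and its invariant measure is $\pi_2=\pi\otimes\pi$. We write $Q_2$ and $\sigma_2$ for the quantities of Section~\ref{sec:prelim} associated with $P_2$.

The functions $d_t(i,j)=\abs{G_t(i)-G_t(j)}$ vanish on the diagonal and satisfy $d_{t+1}\le P_2d_t$. So $d_t(i,j)$ is at most $\max d_0$ times the probability that surfers started at $i$ and $j$ have not met by time $t$. This probability decays geometrically. Since $\min G_t=0$, we have $\max H_{t+1}\le\max G_t=\max d_t$, which proves the first claim. Next, $\pi H_{t+1}=\pi H_t-\pi K_t$ and $\pi H_0=1$, so $\sum_t\pi K_t=1$. As $\pi K_t\ge\alpha\lambda_t$, we get $\zeta\le1$.

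Define
\[
  S=\sum_tG_t\enspace,\qquad N_t(i,j)=\min\set{G_t(i),G_t(j)}\enspace,\qquad N=\sum_tN_t\enspace.
\]
We claim that
\begin{equation}\label{eq:sigmas}
  \sigma(S)\le1\qquad\text{and}\qquad\sigma_2(N)\le\alpha(2-\zeta)\enspace.
\end{equation}
The first bound follows from $PS-S=\sum_tK_t-H_0$. For the second, put $L_t=(P_2N_{t-1}-N_t)^+$ for $t\ge1$, so that $P_2N-N\le\sum_{t\ge1}L_t$. We bound the symmetric function $L_t$ in two ways. First,
\[
  P_2N_{t-1}(i,j)\le\min\set{H_t(i),H_t(j)}\le N_t(i,j)+\lambda_t\enspace,
\]
so $L_t\le\lambda_t$. Second, the support of $G_{t-1}$ has measure less than $\alpha$, so
\[
  \sum_j\pi_jL_t(i,j)\le\sum_j\pi_jP_2N_{t-1}(i,j)=\sum_{k,l}P_{ik}\,\pi_l\,N_{t-1}(k,l)\le\alpha H_t(i)\enspace.
\]
By the choice of $\lambda_t$, there is a function $\chi$ with values in $[0,1]$ and with $\pi\chi=\alpha$, equal to $1$ on $\set{H_t>\lambda_t}$ and to $0$ on $\set{H_t<\lambda_t}$. It satisfies $(1-\chi)H_t=K_t-\lambda_t\chi$. Multiply the inequality
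\[
  1\le\chi(i)\chi(j)+(1-\chi(i))+(1-\chi(j))
\]
by $\pi_i\pi_jL_t(i,j)$ and sum over $i$ and $j$. Using the first bound on $L_t$ for the first term, and the second bound for the other two, we get
\[
  \pi_2L_t\le\alpha^2\lambda_t+2\alpha(\pi K_t-\alpha\lambda_t)=2\alpha\,\pi K_t-\alpha^2\lambda_t\enspace.
\]
The last expression is nonnegative for $t=0$ too, and its sum over $t\ge0$ is $\alpha(2-\zeta)$. This proves~\eqref{eq:sigmas}.

Now let $c_{ab}>0$, and put $d=\min\set{S(a),S(b)}-N(a,b)\ge0$. Then
\begin{equation}\label{eq:split}
  \sum_t\abs{G_t(a)-G_t(b)}=S(a)+S(b)-2N(a,b)=\abs{S(a)-S(b)}+2d\enspace.
\end{equation}
Apply Lemma~\ref{lem:clip} to $S$ and the interval with endpoints $S(a)$ and $S(b)$. Together with~\eqref{eq:resistance} and~\eqref{eq:sigmas}, it gives $\abs{S(a)-S(b)}\le2R_{ab}$.

Apply the same lemma to $P_2$, $N$ and the interval $[N(a,b),N(a,b)+d]$. Since $N(i,i)=S(i)$, we have $\tilde N(a,a)-\tilde N(a,b)=\tilde N(b,b)-\tilde N(b,a)=d$. The operator $P\otimes I$ does not increase the norm of $L^2(\pi_2)$, so, with~\eqref{eq:resistance},
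\begin{align*}
  2d\,\sigma_2(N)\ge Q_2(\tilde N)
  &\ge\norm{\tilde N}_{L^2(\pi_2)}^2-\norm{(I\otimes P)\tilde N}_{L^2(\pi_2)}^2\\
  &=\sum_i\pi_i\,Q\big(\tilde N(i,\cdot)\big)\ge(\pi_a+\pi_b)\,\frac{d^2}{R_{ab}}\enspace.
\end{align*}
Hence $d\le2\alpha(2-\zeta)R_{ab}/(\pi_a+\pi_b)$, and~\eqref{eq:split} concludes the proof.
\end{proof}

\begin{theorem}\label{thm:f}
If $C$ is primitive and $24\,n\beta\le1$, then every orbit of $\vec f_T$ tends to the $T$-PageRank.
\end{theorem}
\begin{proof}
Let $\pi$ be the $T$-PageRank and let $P=M_T(\pi)$, a primitive matrix with invariant measure $\pi$. Since $e^{2\beta}\le e^{1/n}<n/(n-1)$, we have
\[
  \kappa:=(n-1)\,\beta e^{2\beta}<\frac1{24}\enspace.
\]
Given an orbit $\vec x(s)$, put
\[
  \vec w(s)=\vec x(s+1)-\vec x(s)P\enspace,\qquad
  \delta=\limsup_{s\to\infty}\,\max_i\Big|\frac{\vec x(s)_i}{\pi_i}-1\Big|<\infty\enspace.
\]
We must show that $\delta=0$.

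We first bound $\vec w(s)$. For $\vec x\in\Sigma$, let $\theta_a=(E(\vec x_a)-E(\pi_a))/T$, so that $\abs{\theta_a}\le\beta\abs{\vec x_a-\pi_a}\le\beta$. Then $M_T(\vec x)_{ia}=P_{ia}e^{\theta_a}/Z_i$, where $Z_i=\sum_aP_{ia}e^{\theta_a}\ge e^{-\beta}$. For any function $G$,
\[
  \vec x\big(M_T(\vec x)-P\big)G=\sum_i\frac{\vec x_i}{Z_i}\sum_{a<b}P_{ia}P_{ib}\big(e^{\theta_a}-e^{\theta_b}\big)\big(G(a)-G(b)\big)\enspace.
\]
Here $\abs{e^{\theta_a}-e^{\theta_b}}\le\beta e^\beta(\abs{\vec x_a-\pi_a}+\abs{\vec x_b-\pi_b})$. Therefore
\[
  \limsup_{s\to\infty}\abs{\vec w(s)G}\le\beta e^{2\beta}(1+\delta)\sum_{a<b}c_{ab}\min\set{2,\delta(\pi_a+\pi_b)}\,\abs{G(a)-G(b)}\enspace.
\]
Take for $G$ the functions $G_t$ of~\eqref{eq:scheme}, with $r$ and $\alpha$ still to be chosen. By Lemma~\ref{lem:scheme} and Theorem~\ref{thm:Foster},
\begin{equation}\label{eq:B}
  \sum_t\limsup_{s\to\infty}\abs{\vec w(s)G_t}\le B:=\kappa(1+\delta)\big(2\min\set{2,\delta}+4\alpha\delta(2-\zeta)\big)\enspace.
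\end{equation}

By construction, $\vec x(s)H_t=\vec x(s)K_t+\vec w(s-1)G_t+\vec x(s-1)H_{t+1}$. Iterating this, we get for $s\ge\tau$
\begin{equation}\label{eq:duhamel}
  \frac{\vec x(s)_r}{\pi_r}=\sum_{t<\tau}\vec x(s-t)K_t+\sum_{t<\tau}\vec w(s-t-1)G_t+\vec x(s-\tau)H_\tau\enspace.
\end{equation}
In this identity we let $s\to\infty$ and then $\tau\to\infty$, which removes the last term.

Suppose that $\delta>1$. Since $\vec x(s)$ is nonnegative, some node $r$ satisfies $\limsup_s\vec x(s)_r/\pi_r=1+\delta$. Take this $r$, and $\alpha=2/(1+\delta)$. As $K_t\le\lambda_t$, the first sum in~\eqref{eq:duhamel} is at most $\zeta/\alpha$, so $1+\delta\le\zeta/\alpha+B$. Dividing by $1+\delta$ and using $\alpha\delta\le2$, we obtain
\[
  1\le\frac\zeta2+\kappa(20-8\zeta)<\frac{20+4\zeta}{24}\le1\enspace,
\]
a contradiction.

Thus $\delta\le1$. Now take $\alpha=1$ and any $r$. Then $K_t$ is the constant $\lambda_t=\min H_t$, so $\zeta=\sum_t\lambda_t=1$. By~\eqref{eq:B} and~\eqref{eq:duhamel},
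\[
  \limsup_{s\to\infty}\Big|\frac{\vec x(s)_r}{\pi_r}-1\Big|\le B\le12\,\kappa\delta\le\frac\delta2\enspace.
\]
Since $r$ is arbitrary, $\delta=0$.
\end{proof}

\subsection{Fixed points at small temperatures}\label{sec:small}

We identify a chordless cycle with its set of nodes $Z$, and write $\mu_Z$ for the uniform distribution on $Z$. A cycle with a chord can be shortened, so the node set of any cycle contains a chordless cycle.

\begin{theorem}\label{thm:small}
Let $E$ be strictly increasing, and let $Z$ be a chordless cycle. Every neighborhood of $\mu_Z$ contains a fixed point of $\vec u_T$ for all small $T$. If $Z$ is the only chordless cycle, then for all small $T$ the map $\vec u_T$ has exactly one fixed point, which attracts every orbit.
\end{theorem}
\begin{proof}
If $Z$ contains every node, then $\vec u_T$ is constant and equal to $\mu_Z$, so we exclude this case. Let $p$ be the least value of $C_{ij}/\sum_kC_{ik}$ over the arcs $(i,j)$, and let $z'$ denote the successor of $z$ on $Z$. We use two properties of $P^\theta$.
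\begin{enumerate}
\item[(a)] If $(i,j)$ is an arc and $\theta_k\le\theta_j+h$ for all arcs $(i,k)$, then $P^\theta_{ij}\ge pe^{-h}$.
\item[(b)] If $\theta_v\le\theta_z-h$ for all $z\in Z$ and $v\notin Z$, then $1-P^\theta_{zz'}\le p^{-1}e^{-h}$ for all $z\in Z$.
\end{enumerate}
Both follow from the definition of $P^\theta$, the second because $Z$ has no chord.

Take $0<\eta<1/(2\abs Z)$ so small that the numbers $\gamma_0=E(\eta)-E(0)$ and $\gamma_1=E(1/\abs Z-\eta)-E(\eta)$ satisfy $\gamma_1>n\gamma_0$. Let $\Omega=\set{\vec x\in\Sigma\colon\norm{\vec x-\mu_Z}_\infty\le\eta}$, and consider the chain $M_T(\vec x)$ for $\vec x\in\Omega$. By~(b), a step from $Z$ leaves $Z$ with probability at most $\xi=p^{-1}e^{-\gamma_1/T}$.

From a node outside $Z$, follow a shortest path to $Z$. As long as the current node has no arc into $Z$, the next step has probability at least $pe^{-\gamma_0/T}$, by~(a). Once it has such an arc, its best ranked out-neighbor lies in $Z$ and is chosen with probability at least $p$. Hence the mean time to reach $Z$ is at most $np^{-n}e^{n\gamma_0/T}$.

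Let $\vec y=\vec u_T(\vec x)$. The mass of $\vec y$ outside $Z$ is the stationary rate of exits from $Z$ times the mean duration of a stay outside. Thus
\[
  1-\vec y(Z)\le np^{-n-1}e^{-(\gamma_1-n\gamma_0)/T}\enspace.
\]
Moreover $\abs{\vec y_{z'}-\vec y_z}\le\xi+1-\vec y(Z)$, since $z$ is the only predecessor of $z'$ in $Z$. So $\vec u_T\to\mu_Z$ uniformly on $\Omega$ as $T\to0$, and Brouwer's theorem gives a fixed point in $\Omega$ for small $T$. As $\eta$ can be taken arbitrarily small, the first assertion follows.

Suppose now that $Z$ is the only chordless cycle. Then every cycle passes through every $z\in Z$, so an excursion from $z$ back to $z$ visits each node at most once. For every $\theta$, the ratio $\pi^\theta_v/\pi^\theta_z$, which is the mean number of visits to $v$ during the excursion, is therefore the probability of visiting $v$. In particular $\pi^\theta$ is constant on $Z$ and takes there its maximum, which is at least $1/n$.

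If $\vec x$ is itself maximal at every node of $Z$, then by~(a) the excursion follows $Z$ with probability at least $p^n$. In that case $\vec u_T(\vec x)$ belongs to the compact set
\[
  \Omega'=\set{\vec y\in\Sigma\colon\vec y\text{ is constant on }Z,\ \vec y_v\le\vec y_z-p^n/n\text{ for }z\in Z,\ v\notin Z}\enspace.
\]
Hence $\Omega'$ is invariant, and every orbit enters it within two steps. By compactness there is $\gamma>0$, independent of $T$, such that $E(\vec x_z)-E(\vec x_v)\ge\gamma$ for $\vec x\in\Omega'$, $z\in Z$ and $v\notin Z$.

Let $\vec x,\vec y\in\Omega'$. On the segment $\Theta$ of~\eqref{eq:increment}, property~(b) applies with $h=\gamma/T$, so $\pi^\theta_v\le np^{-1}e^{-\gamma/T}$ for $v\notin Z$. The vector $\vec u_T(\vec x)-\vec u_T(\vec y)$ is constant on $Z$ and has zero sum. By~\eqref{eq:D} and~\eqref{eq:increment}, which hold at every temperature,
\[
  \norm{\vec u_T(\vec x)-\vec u_T(\vec y)}_1\le2\sum_{v\notin Z}\abs{\vec u_T(\vec x)_v-\vec u_T(\vec y)_v}
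  \le\frac{(n+2)n^2}{p}\,\beta e^{-\gamma/T}\,\norm{\vec x-\vec y}_1\enspace.
\]
For small $T$, the map $\vec u_T$ is thus a contraction of $\Omega'$.
\end{proof}

\section{Lower bounds on the critical temperature}\label{sec:lower}

The \mdef{critical temperature} of $C$ is the supremum of the temperatures at which $\vec u_T$ has several fixed points. In this section $E(x)=x$, so that $\beta=1/T$ and the critical temperature is at most $(n+2)/4$.

All our examples contain a long path that a surfer must follow in order to leave one part of the graph, and at each step of this path a popular page can draw the surfer back. The preference for that page is thereby raised to a power close to the length of the path.

\begin{proposition}\label{prop:sharp}
For every $n\ge2$ and every $T<(n+2)/4$, there is a positive $n\times n$ matrix $C$ for which $\vec u_T$ has at least two fixed points.
\end{proposition}
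\begin{proof}
For $\eps>0$, consider first the irreducible matrix whose nonzero entries are
\[
  C_{i1}=1,\quad C_{i,i+1}=\eps\quad(1\le i<n),\qquad C_{nn}=1,\quad C_{n1}=e^{-\beta(n-2)/2}\eps^{n-1}\enspace.
\]
Let $M=M_T(\vec x)$ and $\vec y=\vec u_T(\vec x)$. The balance equations give $\vec y_{i+1}=\vec y_iM_{i,i+1}$ for $i\le n-2$, and
\[
  \vec y_nM_{n1}=\vec y_1\prod_{i<n}M_{i,i+1}\enspace.
\]
As $\eps\to0$ we have $M_{i,i+1}\sim\eps e^{\beta(\vec x_{i+1}-\vec x_1)}$ and $M_{n1}\sim C_{n1}e^{\beta(\vec x_1-\vec x_n)}$, uniformly on $\Sigma$. Put $d(\vec x)=\vec x_1-\vec x_n$ and $\eta(\vec x)=1-\vec x_1-\vec x_n$. Then $\eta(\vec y)\to0$, and
\[
  \ln\frac{\vec y_1}{\vec y_n}\to\beta\Big((n+1)\vec x_1-\vec x_n-1-\frac{n-2}2\Big)=\frac\beta2\big((n+2)d(\vec x)-n\eta(\vec x)\big)\enspace.
\]
Consequently, uniformly on $\Sigma$,
\[
  d(\vec y)\to\tanh\Big(\frac\beta4\big((n+2)d(\vec x)-n\eta(\vec x)\big)\Big)\enspace.
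\]

Since $\beta(n+2)>4$, there are $d_0,\eta_0\in(0,1)$ with $\tanh\big(\frac\beta4((n+2)d_0-n\eta_0)\big)>d_0$. The sets
\[
  \Omega_\pm=\set{\vec x\in\Sigma\colon\pm d(\vec x)\ge d_0,\ \eta(\vec x)\le\eta_0}
\]
are disjoint, nonempty, compact and convex. For small $\eps$, every $\vec x\in\Omega_\pm$ satisfies $\pm d(\vec y)>d_0$ and $\eta(\vec y)<\eta_0$. By continuity, these strict inequalities persist when a small positive constant is added to all entries of $C$. Brouwer's theorem then gives a fixed point in each of $\Omega_+$ and $\Omega_-$.
\end{proof}

Small weights are not needed for the critical temperature to grow linearly. The following graphs contrast with the complete graph, whose critical temperature is asymptotic to $1/\ln n$ by~\cite{AGN07}.

\begin{proposition}\label{prop:zero-one}
Let $0<\tau<1/16$. For every large even $n$, there is a primitive $0$--$1$ matrix $C$ of size $n$, with two ones in each row, for which $\vec u_T$ has at least two fixed points at $T=\tau n$.
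\end{proposition}
\begin{proof}
Let $n=2k$. The nodes are the residues modulo $n$, split into $A=\set{0,\dots,k-1}$ and $A'=\set{k,\dots,2k-1}$. Each node $i$ links to $i+1$. It also links to $0$ if $i\in A$, and to $k$ if $i\in A'$. The graph is strongly connected and has a loop, so $C$ is primitive.

Let $\vec y=\vec u_T(\vec x)$ and $p_i=M_T(\vec x)_{i,i+1}$. All the estimates below are uniform in $\vec x$ as $k\to\infty$, with $\beta=1/(2\tau k)$. For $i\in A$ we have $\ln(2p_i)=\frac\beta2(\vec x_{i+1}-\vec x_0)+O(\beta^2)$. For $i\in A'$ the same holds with $\vec x_k$ in place of $\vec x_0$.

The balance equations give $\vec y_{i+1}=\vec y_ip_i$ for $i+1\notin\set{0,k}$. So $\vec y(A)\sim2\vec y_0$ and $\vec y(A')\sim2\vec y_k$, whence $\vec y_0+\vec y_k\to1/2$. Equating the flows between $A$ and $A'$ gives $\vec y_0\prod_{i\in A}p_i=\vec y_k\prod_{i\in A'}p_i$, so that $\ln(\vec y_0/\vec y_k)=(\vec x_0-\vec x_k)/(4\tau)+o(1)$. Therefore
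\[
  \vec y_0-\vec y_k=\frac12\tanh\frac{\vec x_0-\vec x_k}{8\tau}+o(1)\enspace.
\]
As $16\tau<1$, some $d_0>0$ satisfies $\frac12\tanh(d_0/(8\tau))>d_0$. For large $k$, both sets $\set{\vec x\in\Sigma\colon\pm(\vec x_0-\vec x_k)\ge d_0}$ are invariant under $\vec u_T$, and each contains a fixed point.
\end{proof}

For the power method, we attach the path to a cycle of length six. A surfer who completes the path falls one step behind on the cycle, and this amplifies a rotating wave.

\begin{proposition}\label{prop:unstable}
Let $\frac{n+2}4\le T<\frac{2n-11}6$. There is a primitive $n\times n$ matrix $C$ such that the orbit of almost every point of $\Sigma$ under $\vec f_T$ diverges.
\end{proposition}
\begin{proof}
Let $P$ be any primitive stochastic matrix, with invariant measure $\pi$, and put $C_{ij}=P_{ij}e^{-\beta\pi_j}$. Then $M_T(\pi)=P$, so $\pi$ is a fixed point of $\vec f_T$. It is the only one, by Theorem~\ref{thm:u}. The computation of $\pi\dot P$ in the proof of that theorem shows that the derivative of $\vec f_T$ at $\pi$ is $\vec y\mapsto\vec yJ$, where $J=P+\beta\Gamma$. We look for $P$ such that $J$ has an eigenvalue outside the closed unit disc.

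Let $k=n-6$. The nodes are $a_j$, with $j$ taken modulo $6$, and $v_1,\dots,v_k$. We also write $v_0=a_0$ and $v_{k+1}=a_k$. From $a_j\ne a_0$ the chain moves to $a_{j+1}$. From $v_j$, for $0\le j\le k$, it moves to $v_{j+1}$ with probability $\eps$ and to $a_{j+1}$ otherwise. The graph is strongly connected, with a cycle of length $6$ and a cycle of length congruent to $1$ modulo $6$. So $P$ is primitive. We have $\pi_{v_j}=\eps^j\pi_{a_0}$ for $j\le k$, with $\pi_{a_0}\to1/6$ as $\eps\to0$, and
\[
  \Gamma=\eps(1-\eps)\sum_{j=0}^k\pi_{v_j}(\vun_{v_{j+1}}-\vun_{a_{j+1}})(\vun_{v_{j+1}}-\vun_{a_{j+1}})^\top\enspace.
\]

Let $\omega=(1+\mathrm i\sqrt3)/2$, a primitive sixth root of unity. It is a simple eigenvalue of the limit of $J$ as $\eps\to0$. So $J$ has an eigenvalue $z\to\omega$, with a left eigenvector $\vec y$ such that $\vec y_{a_j}\to\omega^{-j}$, and $\vec y_{v_j}\to0$ for $1\le j\le k$. For $0\le j<k$, the eigenvalue equation at $v_{j+1}$ reads
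\[
  z\,\vec y_{v_{j+1}}=\eps\,\vec y_{v_j}+\beta\eps(1-\eps)\pi_{v_j}(\vec y_{v_{j+1}}-\vec y_{a_{j+1}})\enspace.
\]
By induction, $\eps^{-j}\vec y_{v_j}\to\omega^{-j}(1-j\beta\bar\omega/6)$ for $0\le j\le k$.

Define $\varphi(a_j)=\omega^j$, and $\varphi(v_j)=\omega^j$ for $j\le k$. Every transition multiplies $\varphi$ by $\omega$, except the one from $v_k$ to $a_k$. Multiplying $\vec yJ=z\vec y$ by $\varphi$ therefore gives
\[
  (z-\omega)\,\vec y\varphi=\eps\,\omega^k(1-\omega)\big(\vec y_{v_k}+\beta(1-\eps)\pi_{v_k}(\vec y_{a_k}-\vec y_{a_{k+1}})\big)\enspace.
\]
Since $\vec y\varphi\to6$ and $\bar\omega-1=-\omega$, we obtain
\[
  \frac6{\eps^{k+1}}\Big(\frac z\omega-1\Big)\to\frac{(k+1)\beta}6-\omega\Big(1+\frac\beta6\Big)\enspace.
\]
The real part of this limit is $((2n-11)\beta-6)/12$, which is positive. Hence $\abs z>1$ for small $\eps$, and we fix such an $\eps$.

Replacing $P$ by $(1-\eta)P+\eta I$ does not change $\pi$, and makes $\det J$ a polynomial in $\eta$ with value $1$ at $\eta=1$. For small $\eta>0$, the matrix $J$ is thus invertible and still has an eigenvalue of modulus greater than $1$. The corresponding left eigenvector has zero sum, because the rows of $J$ sum to $1$.

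We conclude by a standard argument, as in~\cite{LSJR16}. Extend $\vec f_T$, by the same formula, to an analytic self-map of the affine hull of $\Sigma$. Its Jacobian determinant is nonzero at $\pi$, hence almost everywhere, so preimages of null sets are null. Theorem~\ref{thm:cs} applies at $\pi$, and a point whose orbit tends to $\pi$ lies in an iterated preimage of the disc it provides. Such points form a null set. Finally, an orbit in $\Sigma$ can have no limit other than the unique fixed point $\pi$.
\end{proof}

Two constants remain undetermined. The least temperature above which the power method converges for all primitive matrices lies between $\frac{2n-11}6\Lip(E)$ and $24\,n\Lip(E)$. For $0$--$1$ matrices of even size and $E(x)=x$, the largest critical temperature lies between $(\frac1{16}-o(1))n$ and $\frac{n+2}4$.

\end{document}
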